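# Hitting every path almost surely: a short proof that the never-worse relation is coNP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Roux and Pérez proved that the never-worse relation of Markov decision processes is coNP-complete, even for Markov chains. We give a short proof based on a new criterion: a set $W$ is never worse than a vertex $v$ if and only if, for every path $\pi$ from $v$ to the target set $T$, some vertex of $W$ can reach $T\cup\pi$ almost surely. A single path is therefore a certificate, and hardness follows from SAT in a few lines, even for acyclic chains. The drift-partition characterization of Le Roux and Pérez, on which their proof rests, becomes a corollary.

## 1. Introduction

### Definitions

A *target arena* is a finite bipartite digraph $(V,E)$ with sides $V_P$ (Protagonist) and $V_N$ (Nature), together with a target set $T\subseteq V_P$. Every Nature vertex has a successor. A *valuation* $\mu$ assigns to each Nature vertex a rational probability distribution of full support on its successors. A path may consist of one vertex, and we identify a path with its vertex set when convenient.

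A token moves along the edges. At Nature vertices it moves according to $\mu$. At Protagonist vertices it moves according to Protagonist's strategy, and it stops if there is no successor. For $U\subseteq V$, let $\operatorname{val}^\mu_U(u)$ be the maximal probability, over all strategies, that the token started at $u$ visits $U$.

We use one textbook fact about Markov decision processes (MDPs) [1, §10.6.1]. The maximum over all history-dependent strategies is attained by a memoryless deterministic strategy, and it satisfies the *one-step equations*:

- on $U$ the value is $1$;
- at a Protagonist vertex outside $U$ it is the maximum of the successors' values ($0$ if there are none);
- at a Nature vertex outside $U$ it is their $\mu$-average.

In particular, $\operatorname{val}^\mu_T$ is the function $\mathrm{Val}^\mu$ of [7].

Throughout, $v\in V$ and $W\subseteq V$ is non-empty. The set $W$ is *never worse* than $v$, written $v\unlhd W$, if for every valuation $\mu$ there is $w\in W$ with $\operatorname{val}^\mu_T(v)\le \operatorname{val}^\mu_T(w)$.

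### Previous results

The main theorem of Le Roux and Pérez is the following.

**Theorem A** ([7, Theorem 4]). *Deciding whether $v\unlhd W$ is coNP-complete, even if every Protagonist vertex has exactly one successor.*

They derive both bounds from a characterization by layered partitions of the arena, called *drift partitions* (Theorem B in Section 5). Their lower bound also relies on the Fortune–Hopcroft–Wyllie theorem that the directed two-disjoint-paths problem is NP-complete [6], and it holds with $|W|=1$.

Earlier, Bharadwaj, Le Roux, Pérez and Topcu [2] gave sufficient conditions for $v\unlhd W$, one of which uses almost-sure reachability (see [7, Proposition 1]). Later, Engelen, Pérez and Rao [4] extended Theorem A to weighted targets, using Theorem A itself in the proof. We know of no proof of Theorem A other than the original.

### What is new

Let $\mathrm{AS}(U)=\{u:\operatorname{val}^\mu_U(u)=1\}$ be the set of vertices from which Protagonist can reach $U$ almost surely. It is classical that this set does not depend on $\mu$ (Lemma 3 below).

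**Theorem 1** (path criterion). *The relation $v\unlhd W$ fails if and only if there is a simple $v$–$T$ path $\pi$ such that*
$$W\cap \mathrm{AS}(T\cup\pi)=\varnothing .$$

Sections 2–4 prove this criterion and deduce Theorem A. They use only the textbook fact above and the NP-completeness of SAT [3]. Neither drift partitions nor the theorem of [6] is needed.

The proof also strengthens Theorem A: hardness holds for Markov chains that are acyclic apart from two absorbing states. The original reduction does not give this, since the two-disjoint-paths problem is polynomial on acyclic digraphs [6].

Section 5 recovers the case $|W|=1$ and the drift-partition characterization. Section 6 compares the two proofs.

## 2. Two lemmas

Fix a valuation $\mu$ and a set $U\subseteq V$, and write $\operatorname{val}=\operatorname{val}^\mu_U$.

**Lemma 2.** *If $c=\operatorname{val}(v)>0$, there is a simple $v$–$U$ path on which $\operatorname{val}\ge c$.*

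*Proof.* Let $B=\{u:\operatorname{val}(u)<c\}$. Let $b<c$ be the largest value on $B$, with $b=0$ if $B$ is empty. Suppose that every $v$–$U$ path meets $B$. Then the token started at $v$ can reach $U$ only after visiting $B$. From its first visit to $B$, it goes on to reach $U$ with probability at most $b$, whatever the strategy. Hence $\operatorname{val}(v)\le b<c$, a contradiction. So some $v$–$U$ path avoids $B$, and a shortest such path is simple. ∎

The next lemma is classical [1, §10.6.1]. We prove it to keep the paper self-contained.

**Lemma 3.** *$\mathrm{AS}(U)$ is the largest set $X\subseteq V$ such that*

1. *every vertex of $X$ has a path to $U$ inside $X$, and*
2. *every Nature vertex of $X\setminus U$ has all its successors in $X$.*

*In particular, $\mathrm{AS}(U)$ does not depend on $\mu$. It is computable in polynomial time.*

*Proof.* The set $\mathrm{AS}(U)$ satisfies (1) by Lemma 2. It satisfies (2) because a full-support average of numbers in $[0,1]$ equals $1$ only if they all do.

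Conversely, let $X$ satisfy (1) and (2). Let Protagonist always move within $X$ so as to decrease the distance to $U$, measured inside $X$. By (2), the token stays in $X$ until it visits $U$. Each step decreases the distance with probability at least some constant $p>0$. So from anywhere in $X$ the token visits $U$ within $|V|$ steps with probability at least $p^{|V|}$, and hence eventually with probability $1$. Thus $X\subseteq\mathrm{AS}(U)$.

To compute the set, start from $X=V$ and delete vertices violating (1) or (2) until there are none. No vertex of $\mathrm{AS}(U)$ is ever deleted. ∎

## 3. The path criterion and the upper bound

*Proof of Theorem 1.*

($\Rightarrow$) Take $\mu$ such that $c=\operatorname{val}^\mu_T(v)$ exceeds $\operatorname{val}^\mu_T(w)$ for all $w\in W$. Since $W\neq\varnothing$, we have $c>0$. Lemma 2 gives a simple $v$–$T$ path $\pi$ such that $\operatorname{val}^\mu_T\ge c$ on $T\cup\pi$.

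From a vertex of $\mathrm{AS}(T\cup\pi)$, Protagonist can first reach $T\cup\pi$ almost surely and then play optimally for $T$. Such a vertex has value at least $c$, so it is not in $W$.

($\Leftarrow$) Put $U=T\cup\pi$ and take any valuation $\mu$. By hypothesis,
$$b=\max_{w\in W}\operatorname{val}^\mu_U(w)<1 .$$
Change the distributions at the Nature vertices of $\pi$, and nowhere else, so that the product of the probabilities along $\pi$ exceeds $b$. This is possible with full support: since $\pi$ is simple, each of these vertices has just one edge to favour. Call the new valuation $\nu$.

By following $\pi$, Protagonist ensures $\operatorname{val}^\nu_T(v)>b$. All changes were made at vertices of $U$, so they do not affect the probability of visiting $U$. Since $T\subseteq U$, every $w\in W$ satisfies
$$\operatorname{val}^\nu_T(w)\;\le\;\operatorname{val}^\nu_U(w)\;=\;\operatorname{val}^\mu_U(w)\;\le\; b\;<\;\operatorname{val}^\nu_T(v).$$
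So $v\unlhd W$ fails. ∎

**Membership in coNP.** To certify that $v\unlhd W$ fails, give the simple path $\pi$. By Lemma 3, the condition $W\cap\mathrm{AS}(T\cup\pi)=\varnothing$ can be checked in polynomial time.

## 4. The lower bound

**Markov chains as arenas.** Let $G$ be a digraph in which every vertex has a successor, and let $t$ be a vertex of $G$. Make each vertex $u$ of $G$ a Protagonist vertex whose only successor is a new Nature vertex $\hat u$. Give $\hat u$ the successors that $u$ has in $G$, and put $T=\{t\}$. In this arena the token performs a random walk on $G$.

Since $\hat u$ can be entered only from $u$, Theorem 1 reads as follows for $v$ and $W$ in $G$.

> $(\ast)$ The relation $v\unlhd W$ fails if and only if $G$ has a simple $v$–$t$ path $\pi$ such that, from every $w\in W$, the random walk avoids $\pi$ forever with positive probability.

**The reduction.** Let $\varphi$ be a CNF formula in the variables $x_1,\dots,x_n$, with at least one clause and no empty clause. Form the layers
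$$\{v\},\quad\{x_1,\neg x_1\},\quad\dots,\quad\{x_n,\neg x_n\},\quad\{t\}.$$
The graph $G$ consists of these vertices, a vertex $z$, and a set $W$ with one vertex for each clause. Its edges go

- from each vertex of a layer to each vertex of the next layer;
- from each clause to each of its literals;
- from each literal to $z$;
- from $t$ to $t$, and from $z$ to $z$.

A simple $v$–$t$ path $\pi$ picks one literal of each variable. Identify $\pi$ with the assignment that makes the picked literals *false*. Every assignment arises in this way.

Start the walk at a clause. If the assignment falsifies the clause, all its literals lie on $\pi$, so the walk hits $\pi$ in one step. Otherwise, with positive probability the walk moves to a true literal and then to $z$, and so avoids $\pi$ forever.

By $(\ast)$, the relation $v\unlhd W$ fails if and only if some assignment satisfies every clause. Thus $v\unlhd W$ holds if and only if $\varphi$ is unsatisfiable. The graph $G$ is constructible in polynomial time, and its only cycles are the loops at $t$ and $z$. **This completes the proof of Theorem A.** ∎

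## 5. Two further results of Le Roux and Pérez

Neither result in this section is needed for Theorem A. We include them to show that the shorter route loses nothing.

### Comparing two states of a Markov chain

As in [7], this refinement starts from the following problem, which is NP-complete by [6]. Given a digraph and four distinct vertices $v,t,w,z$, are there vertex-disjoint $v$–$t$ and $w$–$z$ paths?

**Corollary 4.** *Deciding $v\unlhd W$ is coNP-hard even if $|W|=1$ and every Protagonist vertex has exactly one successor.*

*Proof.* Given an instance, replace the edges leaving $t$ and $z$ by loops, and delete the vertices that can reach neither $t$ nor $z$. This does not change the answer. If $v$ or $w$ is deleted the answer is trivially no, so assume both remain.

In the resulting graph, the random walk is almost surely absorbed at $t$ or $z$. So the walk from $w$ avoids a given $v$–$t$ path $\pi$ forever with positive probability if and only if some $w$–$z$ path is disjoint from $\pi$. By $(\ast)$, the disjoint paths exist if and only if $v\unlhd\{w\}$ fails. ∎

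### Drift partitions

A partition of $V$ into layers $S_0,\dots,S_k$ is a *drift partition* if every vertex with a successor in a higher layer belongs to Nature and also has a successor in a lower layer.

**Theorem B** ([7, Theorem 3]). *The relation $v\unlhd W$ fails if and only if there are a drift partition $S_0,\dots,S_k$ and a simple $v$–$T$ path $\pi$ with $T\cup\pi\subseteq S_k$ and $W\cap S_k=\varnothing$.*

The statement in the arXiv version of [7] omits the condition $T\subseteq S_k$, although its proof explicitly assumes it. The condition is automatic when $|T|=1$, and it is necessary in general. For example, take two disjoint 2-cycles $S_0\ni w$ and $S_1\ni v$, with $T=\{v,w\}$ and $W=\{w\}$. All the other conditions hold for the one-vertex path $\pi=v$, yet $v\unlhd W$.

*Proof.* Fix $\pi$ and put $U=T\cup\pi$. By Theorem 1, it suffices to show that $W\cap\mathrm{AS}(U)=\varnothing$ if and only if some drift partition has $U\subseteq S_k$ and $W\cap S_k=\varnothing$.

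($\Rightarrow$) Take any $\mu$, and let the layers be the level sets of $\operatorname{val}^\mu_U$ in increasing order. The top layer is $\mathrm{AS}(U)$, which contains $U$ and misses $W$. A vertex with a successor of larger value lies outside $U$. By the one-step equations it belongs to Nature and also has a successor of smaller value.

($\Leftarrow$) We show that $\mathrm{AS}(U)\subseteq S_k$. Let $S_i$ be the lowest layer meeting $\mathrm{AS}(U)$, and suppose $i<k$. By Lemma 3(1), some path inside $\mathrm{AS}(U)$ leads from $S_i$ to $U\subseteq S_k$. By the choice of $i$, its first edge out of $S_i$ goes to a higher layer. The tail of this edge is therefore a Nature vertex outside $U$ with a successor below $S_i$. By Lemma 3(2) that successor lies in $\mathrm{AS}(U)$, contradicting the choice of $i$. ∎

## 6. Comparison with the original proof

The main simplification is to treat the path $\pi$ as an additional target. In [7], the values on $W$ are pushed below $1/2$ by tuning probabilities throughout the lower layers. Here nothing is tuned outside $\pi$. The number $b<1$ bounds the values on $W$ however the probabilities on $\pi$ are chosen, so it is enough to push the value of $v$ above $b$.

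| Step | Proof in [7] | This proof |
|---|---|---|
| Certificate | A path and a drift partition | A path |
| Finding the path | A value-monotone path, obtained through word simplification, prefix trees of simple paths and an induction | One threshold argument (Lemma 2) |
| Separating $v$ from $W$ | An $\varepsilon$-biased valuation on all layers, and an induction proving the bound $1-(1-\varepsilon)^j$ on layer $j$ | One chain of inequalities |
| Hardness in Theorem A | The theorem of [6], and translations between disjoint paths and drift partitions | Directly from SAT |

Several ingredients are inherited. The use of a high-value path and the idea of concentrating probability on it come from [7]. So do the level sets and the disjoint-paths reduction in Section 5. The first-visit bound in Lemma 2 is standard, and it is also the last step in the proof of [7, Lemma 5]. The rest of that proof becomes unnecessary once monotonicity is no longer required. Reaching a good set almost surely and then playing optimally is the idea behind one of the rules of [2]. Encoding an assignment as a path that blocks the false literals is a standard device in routing reductions; see, for example, [5].
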